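\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\KK{\mathbb{K}}
\newcommand\A{\mathcal{A}}
\newcommand\tA{\tilde{\A}}
\newcommand\B{\mathcal{B}}
\newcommand\X{\mathcal{X}}
\newcommand\F{\mathcal{F}}
\newcommand\x{\mathbf{x}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Parking function ideals, maxima, and resolutions]
{Parking function ideals,\\ coordinatewise maxima, and resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
    The parking functions of a connected graph $G$ are the standard monomials
    of a monomial ideal $M_G$. Dochtermann and Sanyal proved that the bounded
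    complex of an affine slice of the graphical arrangement of $G$ supports a
    minimal free resolution of $M_G$. We give a short proof of their theorem.
    It rests on one inequality: the monomial attached to the coordinatewise
    maximum of two points divides the least common multiple of the monomials
    attached to the points. Combined with a retraction onto the bounded
    complex, this gives a one-line formula that contracts each subcomplex in
    the Bayer--Sturmfels criterion to any one of its points. No combinatorial
    description of the bounded cells or of the minimal generators is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a connected graph whose vertices are $1,\dots,n+1$, with $n+1$
regarded as a sink. Chip-firing on $G$ is governed by the Laplacian lattice,
and the corresponding lattice ideal has a monomial initial ideal $M_G$ whose
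standard monomials are the \emph{$G$-parking functions}. This note concerns
the minimal free resolution of $M_G$.

Postnikov and Shapiro~\cite{PS} resolved $M_G$ on the barycentric subdivision
of a simplex, and Manjunath and Sturmfels~\cite{MS} carried this over to the
lattice ideal. These resolutions are minimal when any two vertices of $G$ are
adjacent. For general graphs, minimal resolutions were constructed
algebraically in~\cite{MSW} and~\cite{MohSho1}. Independently, Dochtermann and
Sanyal~\cite[Thm.~6.5]{DS} showed that a minimal resolution of $M_G$ is
supported on the bounded complex $\B_G$ of an affine slice of the graphical
arrangement. Karki~\cite{Karki} has recently extended their construction to
graphs equipped with a vertex partition.

The heart of the theorem is that each nonempty subcomplex
$(\B_G)_{\le\sigma}$, formed by the cells with label at most $\sigma$, is
acyclic. The proof in~\cite{DS} first identifies the minimal generators of
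$M_G$ with connected cuts, and the bounded cells with certain acyclic
orientations of contractions of $G$. It then builds a special point out of
$\sigma$ and shows, by following paths in $G$, that segments to this point
stay in bounded cells with label at most $\sigma$. A second proof, by
Mohammadi and Shokrieh~\cite{MohSho2}, starts from the resolution of an
oriented matroid ideal due to Novik, Postnikov, and Sturmfels~\cite{NPS} and
shows that $M_G$ is obtained from that ideal by factoring out a regular
sequence; see also Hopkins~\cite{Hop}. A further route through potential
theory is indicated in~\cite{MohSho2}, with the details omitted.

We prove the same theorem (Theorem~\ref{thm:main}), for all connected
multigraphs and all fields, by replacing the sum in the segment $(1-t)p+tq$
with the coordinatewise maximum $\vee$. The contraction of
$(\B_G)_{\le\sigma}$ is
\[
    (p,t) \ \longmapsto \ \rho\bigl((1-t)p \vee tq\bigr),
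\]
where $q$ is \emph{any} point of the subcomplex and $\rho$ is a retraction
onto $\B_G$ that keeps each point in its closed cell. Taking a maximum cannot
push the label above $\sigma$, so there is no special point to find. The path
may enter unbounded cells, since $\rho$ brings it back, so there is no need to
know which cells are bounded. Paths, connected cuts, orientations, and regular
sequences all drop out of the argument. Beyond basic facts on polyhedra, the
only result we quote for the proof is the Bayer--Sturmfels criterion. We
obtain contractibility rather than the star-convexity of
\cite[Lem.~6.4]{DS}, and this is all that the theorem requires.

The complex, its labeling, and the formula for the labels in
Proposition~\ref{prop:label} are due to~\cite{DS}, as is the deduction of
minimality from that formula. Retracting an arrangement onto its bounded
complex is a standard device. Our contraction is modeled on the
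contractibility of tropically convex sets, due to Develin and
Sturmfels~\cite[Thm.~2]{DevStu}. The closest precedent is the work of
Dochtermann, Joswig, and Sanyal~\cite{DJS}, who bound the types along a
tropical segment in order to obtain resolutions from tropical hyperplane
arrangements. For $0/1$-vectors our inequality is the least common multiple
property of $M_G$ used in~\cite{PS}, and it is analogous to the fact that
linear systems on tropical curves are closed under maxima~\cite{HMY}. What we
add is the observation that this method applies to $\B_G$ once the unbounded
cells are admitted.

\section{Graphs and parking function ideals}\label{sec:graphs}

We write $[n]=\{1,\dots,n\}$ with $n\ge1$. From now on $G=([n+1],E)$ is a
finite, connected, undirected graph without loops. Parallel edges are allowed
and are counted separately. Let $\KK$ be a field and $R=\KK[x_1,\dots,x_n]$.
For $\emptyset\ne I\subseteq[n]$ put
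\[
    m_I \ := \ \prod_{i\in I} x_i^{\,\#\{ij\in E\,:\,j\notin I\}} .
\]
The \emph{$G$-parking function ideal} is
$M_G := \langle m_I : \emptyset\ne I\subseteq[n]\rangle\subseteq R$.

\begin{example}[Running example]
    As in~\cite{DS}, we illustrate with the cycle with edges $12,23,34,14$.
    The sets $\{1\}$, $\{2\}$, $\{3\}$, $\{1,2\}$, $\{2,3\}$, $\{1,2,3\}$
    give the monomials $x_1^2$, $x_2^2$, $x_3^2$, $x_1x_2$, $x_2x_3$,
    $x_1x_3$, while $\{1,3\}$ gives the superfluous generator $x_1^2x_3^2$.
\end{example}

\section{Cellular resolutions}\label{sec:cellular}

Let $\X$ be a finite complex of polytopes, with underlying space $|\X|$.
Suppose that every $0$-cell $v$ carries a \emph{label} $a_v\in\N^n$. The label
$a_C$ of a cell $C$ is then the coordinatewise maximum of the labels of its
vertices. Homogenizing the cellular chain complex of $\X$ with these labels
yields a complex $\F_\X$ of $\Z^n$-graded free $R$-modules, with one generator
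of degree $a_C$ for each nonempty cell $C$. It maps onto the ideal
$M_\X := \langle \x^{a_v} : v \text{ a $0$-cell of } \X\rangle$. If it
resolves $M_\X$, we say that $\X$ \emph{supports a cellular resolution} of
$M_\X$. For $\sigma\in\N^n$, the cells with $a_C\le\sigma$ form a subcomplex
$\X_{\le\sigma}$.

\begin{prop}[{\cite[Sect.~1]{BS}, see also \cite[Prop.~4.5]{MilStu}}]
\label{prop:criterion}
    If $\X_{\le\sigma}$ is empty or $\KK$-acyclic for every $\sigma\in\N^n$,
    then $\F_\X$ is a free resolution of $M_\X$. If in addition $a_F\ne a_C$
    whenever $F$ is a nonempty proper face of a cell $C$, then this
    resolution is minimal.
\end{prop}

\section{Graphical arrangements and bounded complexes}\label{sec:arr}

Write $s(y)=y_1+\dots+y_n$ and consider
\begin{gather*}
    W := \{y\in\R^{n+1} : y_{n+1}=0\},\\
    W_+ := \{y\in W : s(y)>0\}, \qquad U := \{y\in W : s(y)=1\}.
\end{gather*}
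The \emph{graphical arrangement} $\A_G$ consists of the hyperplanes
$\{y_i=y_j\}$ for $ij\in E$. It cuts $W$ into the closed cones
\[
    K(p) \ := \ \{y\in W : y_i\ge y_j \text{ for all } ij\in E
    \text{ with } p_i\ge p_j\}, \qquad p\in W,
\]
where each edge is read in both directions. Its restriction $\tA_G$ to $U$ has
the \emph{cells} $C(p):=K(p)\cap U$ for $p\in U$. Thus $C(p)$ is the smallest
cell containing $p$, and its faces are the cells $C(y)$ with $y\in C(p)$. A
point $y$ of $K(p)$, or of $C(p)$, lies in the relative boundary exactly when
$y_i=y_j$ for some edge $ij$ with $p_i>p_j$. The bounded cells of $\tA_G$ form
the \emph{bounded complex} $\B_G$.

For $\emptyset\ne I\subseteq[n]$ let $e_I\in W$ be the indicator vector of
$I$.

\begin{prop}\label{prop:rays}
    Every cone $K(p)$ is generated by vectors of the form $\pm e_I$, and
    every $0$-cell has the form $\frac1{|I|}e_I$. In particular, all points of
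    $|\B_G|$ are nonnegative.
\end{prop}
\begin{proof}
    The hyperplanes indexed by $E'\subseteq E$ intersect in the space of
    vectors that are constant on each component of $([n+1],E')$. Inside $W$
    this space is $\{0\}$ for $E'=E$, so every $K(p)$ is pointed and is
    generated by its extreme rays. If the space is a line, there are two
    components, and the line is $\R e_I$ for the component $I$ that avoids
    $n+1$. All extreme rays and all $0$-cells lie on such lines. Finally, a
    bounded cell is the convex hull of its $0$-cells.
\end{proof}

\begin{prop}\label{prop:retract}
    There is a continuous map $\rho:W_+\to|\B_G|$ that fixes $|\B_G|$
    pointwise and satisfies $\rho(y)\in K(y)$ for all $y\in W_+$.
\end{prop}
\begin{proof}
    Let $C=C(p)$ be an unbounded cell. Among the generators $\pm e_I$ of
    $K(p)$ both signs occur: plus because $s(p)>0$, and minus because $C$
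    would otherwise lie in the standard simplex. Hence some strictly positive
    combination $u$ of all the generators has $s(u)=0$. It lies in the
    relative interior of $K(p)$, so $u_i-u_j$ has the same sign as $p_i-p_j$
    for every edge $ij$. Slide each $y\in C$ in the direction $-u$ until it
    hits a wall:
    \[
        y \ \longmapsto \ y-\tau(y)\,u, \qquad
        \tau(y) := \min\Bigl\{\frac{y_i-y_j}{u_i-u_j} \ : \ ij\in E,\
        p_i>p_j\Bigr\}.
    \]
    This is a continuous map from $C$ to its relative boundary, and it fixes
    that boundary, where $\tau=0$.

    Now map $W_+$ to $U$ by $y\mapsto y/s(y)$, and then remove the unbounded
    cells one at a time, in order of decreasing dimension. When its turn
    comes, a cell is maximal among those that remain, so the map above extends
    continuously by the identity on the other cells. Every step sends each
    point $y$ into $K(y)$ and fixes $|\B_G|$, and hence so does the
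    composition~$\rho$.
\end{proof}

\section{Cellular resolutions from coordinatewise maxima}\label{sec:main}

Following~\cite{DS}, we label the $0$-cell $\frac1{|I|}e_I$ of $\B_G$ with the
exponent vector of $m_I$. To extend this labeling to all points $y\in W$, put
\[
    N_i(y) \ := \ \{ij\in E : y_i>y_j\}, \qquad
    d(y) \ := \ \bigl(|N_1(y)|,\dots,|N_n(y)|\bigr).
\]
Then $m_I=\x^{d(e_I)}$, and $a_v=d(v)$ for every $0$-cell $v$. We write
$y\vee z$ for the coordinatewise maximum of two vectors.

\begin{prop}\label{prop:max}
    Let $p,y,z\in W$.
    \begin{enumerate}
    \item[(a)] If $y\in K(p)$, then $N_i(y)\subseteq N_i(p)$ for all
        $i\in[n]$, and so $d(y)\le d(p)$.
    \item[(b)] We have $d(y\vee z)\le d(y)\vee d(z)$.
    \end{enumerate}
\end{prop}
\begin{proof}
    Part (a) is the contrapositive of the condition that defines $K(p)$. For
    (b), fix $i$ and assume by symmetry that $y_i\ge z_i$. An edge
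    $ij\in N_i(y\vee z)$ satisfies $y_i>\max(y_j,z_j)\ge y_j$. Thus
    $N_i(y\vee z)\subseteq N_i(y)$.
\end{proof}

The next formula is \cite[Prop.~6.3]{DS}. The proof there also starts from a
superlevel set, but uses connectivity arguments to obtain a $0$-cell from it.
Nonnegativity makes those unnecessary.

\begin{prop}\label{prop:label}
    For every $p\in|\B_G|$ we have $a_{C(p)}=d(p)$.
\end{prop}
\begin{proof}
    By Proposition~\ref{prop:max}(a) it suffices to find, for each $i\in[n]$
    with $N_i(p)\ne\emptyset$, a vertex $v$ of $C(p)$ with
    $N_i(v)\supseteq N_i(p)$. Since $p\ge0$, such an $i$ has $p_i>0$. So
    $I=\{k : p_k\ge p_i\}$ is a subset of $[n]$, and
    $\frac1{|I|}e_I\in C(p)$. Write this point as a convex combination of
    vertices of $C(p)$ with positive coefficients. These vertices are
    nonnegative, so they all vanish outside $I$, and one of them, $v$, has
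    $v_i>0$. For $ij\in N_i(p)$ we have $j\notin I$, and hence $v_i>0=v_j$.
\end{proof}

\begin{lemma}\label{lem:main}
    For every $\sigma\in\N^n$, the complex $(\B_G)_{\le\sigma}$ is empty or
    contractible.
\end{lemma}
\begin{proof}
    By Proposition~\ref{prop:label}, its underlying space is
    $X=\{p\in|\B_G| : d(p)\le\sigma\}$. Choose any $q\in X$. For $p\in X$ and
    $0\le t\le1$ the vector $(1-t)p\vee tq$ lies in $W_+$, so
    \[
        H(p,t) \ := \ \rho\bigl((1-t)p\vee tq\bigr)
    \]
    defines a continuous map $X\times[0,1]\to|\B_G|$. Since $p,q\ge0$, we
    have $H(p,0)=p$ and $H(p,1)=q$. Propositions~\ref{prop:retract}
    and~\ref{prop:max} give
    \[
        d\bigl(H(p,t)\bigr) \ \le \ d\bigl((1-t)p\vee tq\bigr)
        \ \le \ d\bigl((1-t)p\bigr)\vee d(tq)
        \ \le \ d(p)\vee d(q) \ \le \ \sigma .
    \]
    Thus $H$ takes values in $X$ and contracts $X$ to $q$.
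\end{proof}

\begin{thm}[Dochtermann--Sanyal]\label{thm:main}
    For every connected graph $G$ and every field $\KK$, the labeled complex
    $\B_G$ supports a minimal cellular resolution of $M_G$.
\end{thm}
\begin{proof}
    By Lemma~\ref{lem:main} and Proposition~\ref{prop:criterion}, $\B_G$
    supports a resolution of the ideal $M_{\B_G}\subseteq M_G$. Given
    $\emptyset\ne I\subseteq[n]$, the bounded cell $C(\rho(e_I))$ has label
    $d(\rho(e_I))\le d(e_I)$. Hence $m_I\in M_{\B_G}$, and the two ideals are
    equal.

    For minimality, let $C(y)$ be a proper face of a bounded cell $C(p)$.
    Some edge $ij$ has $p_i>p_j$ and $y_i=y_j$, and $i\ne n+1$ because
    $p_i>p_j\ge0$. Then $N_i(y)\subsetneq N_i(p)$, so the labels $d(y)$ and
    $d(p)$ differ.
\end{proof}

\begin{example}
    In the running example, $y=e_{\{1,2\}}$ and $z=e_{\{2,3\}}$ have
    $d(y)\vee d(z)=(1,1,1)$ but $d(y+z)=(1,2,1)$. So
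    Proposition~\ref{prop:max}(b) is false for sums, which is why a
    straight-line contraction needs a carefully chosen center.

    To see the role of $\rho$, take $\sigma=(2,0,2)$, $p=e_{\{1\}}$, and
    $q=e_{\{3\}}$. For $0<t<1$ the point $(1-t)p\vee tq=(1-t,0,t,0)$ is
    interior to the unbounded cell $\{y\in U : y_1,y_3\ge\max(y_2,0)\}$.
    Sliding with $u=(1,-2,1,0)$ moves this path onto the two edges of $\B_G$
    that join $p$ and $q$ to $\frac13e_{\{1,2,3\}}$. Their labels $x_1^2x_3$
    and $x_1x_3^2$ divide $\x^\sigma$.
\end{example}

By minimality, the monomials on the $0$-cells are the minimal generators of
$M_G$. More generally, the number of $(k-1)$-cells of $\B_G$ is the Betti
number $\beta_k(R/M_G)$. Acyclic orientations enter only when one wishes to
count these cells, as in Greene and Zaslavsky~\cite{GZ}. We include the count
for completeness.

\begin{cor}[{cf.\ \cite[Cor.~6.7]{DS}}]
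    For $k\ge1$, the number $\beta_k(R/M_G)$ counts the pairs $(S,\mathcal O)$
    in which $S$ is a partition of $[n+1]$ into $k+1$ blocks that induce
    connected subgraphs, and $\mathcal O$ is an acyclic orientation of the
    contraction $G/S$ whose only sink is the block of $n+1$.
\end{cor}
\begin{proof}
    Contract the edges with $p_i=p_j$ and direct the others toward the
    smaller value of $p$. This identifies the $k$-dimensional cones $K(p)$
    with the pairs $(S,\mathcal O)$ as above, but with no condition on sinks.
    If such a cone contains no vector $-e_J$, then it is the cone over a
    bounded $(k-1)$-cell by Proposition~\ref{prop:rays}. Conversely, if
    $p\in U$ and $-e_J\in K(p)$, then $p-\frac1{|J|}e_J$ lies in $K(p)$, has
    coordinate sum $0$, and is nonzero since $K(p)$ is pointed. In that case
    $C(p)$ is unbounded. Finally, $-e_J\in K(p)$ says that $J$ is a union of
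    blocks which no arrow leaves. A nonempty $J\subseteq[n]$ of this kind
    exists exactly when some sink avoids $n+1$.
\end{proof}

The orientations in the corollary are in bijection with the maximal parking
functions of $G/S$ \cite[Thm.~3.1]{BCT}, so this is the formula for $M_G$
predicted by the conjecture in~\cite{PPW}.

\section{Further questions}

\subsection{Monotone monomial ideals}

It is asked in~\cite{DS} whether the monotone monomial ideals of~\cite{PS} can
be resolved by arrangements. The proof of Theorem~\ref{thm:main} compares the
sets $N_i(y)$ only by inclusion, so it covers some of them. For each $i\in[n]$
let $f_i$ be an $\N$-valued function on the sets of edges at $i$ that is
strictly increasing under inclusion and has $f_i(\emptyset)=0$. With
$d(y)_i:=f_i(N_i(y))$, the same proof shows that $\B_G$ supports a minimal
resolution of $\langle\x^{d(e_I)} : \emptyset\ne I\subseteq[n]\rangle$. Which
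other monotone ideals come from a labeling that satisfies
Proposition~\ref{prop:max}?

\subsection{Directed graphs}

If the $f_i$ are only weakly increasing, the proof still gives a resolution,
since strictness was used only for minimality. This applies to the parking
function ideal of a directed graph with underlying graph $G$, where $f_i$
counts the edges directed away from $i$. For which directed graphs can the
resolution be made minimal by merging cells of $\B_G$ that carry the same
label?

\end{document}
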